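\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\failure}{\textsc{failure}}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Simpler Approximation Algorithms for Capacitated Fault-Tolerant $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{capacitated $\alpha$-fault-tolerant $k$-center} asks for $k$ centers of
limited capacity that can serve a metric space within a small radius, whichever
$\alpha$ of them fail. In the \emph{conservative} variant, the clients of
surviving centers must stay where they are. Fernandes, de~Paula and Pedrosa
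approximated these two problems within factors $6$ and $7$ for capacities
in~$\{0,L\}$, and within factors $10$ and $9+6\alpha$ for arbitrary capacities and
fixed~$\alpha$. We give short, self-contained proofs of all four factors, quoting
no rounding theorem and no algorithm for the problem without failures. For
capacities in $\{0,L\}$, a greedy algorithm takes the place of linear programming.
The factor $9+6\alpha$ is obtained even when $\alpha$ is part of the input.
\end{abstract}

\section{Introduction}

In the \emph{$k$-center} problem, $k$ points of a finite metric space are chosen
as \emph{centers}, and every point is a \emph{client} that travels to one of them.
The goal is to make the longest trip as short as possible. Factor~$2$ can be
achieved in polynomial time~\cite{Gonzalez85,HochbaumS86}, and any smaller factor
is NP-hard~\cite{HsuN79}.

In the \emph{capacitated} version, each center accepts a limited number of
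clients. For equal capacities, Bar-Ilan et~al.~\cite{BarilanKP93} obtained
factor~$10$, and Khuller and Sussmann~\cite{KhullerS00} lowered it to~$6$.
Arbitrary capacities were first handled by Cygan et~al.~\cite{CyganHK12}, who
rounded a linear program (LP). An et~al.~\cite{AnBCGMS15} then found two LP
roundings, one with factor~$9$ for arbitrary capacities, and one with factor~$6$
for capacities in $\{0,L\}$.

The \emph{fault-tolerant} version, in which centers may fail, was initially
studied without capacities~\cite{KhullerPS00,Krumke95}. Chechik and
Peleg~\cite{ChechikP15} combined failures with equal capacities, and obtained
factor~$9$, or $17$ in the conservative variant. Fernandes
et~al.~\cite{FernandesPP18} improved these to $6$ and $7$, allowing capacities in
$\{0,L\}$, and proved factors $10$ and $9+6\alpha$ for arbitrary capacities and a
fixed number $\alpha$ of failures. Their proofs take both roundings of An et~al.\
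as given. To these they add two LPs of exponential size with separation oracles, a
three-stage transfer of openings through auxiliary vertices, and a local search
analyzed by a minimum cut argument.

\subsection{Contributions and techniques}

An instance of the \emph{capacitated $\alpha$-fault-tolerant $k$-center} has a
finite metric space $V$, integers $0\le\alpha<k\le|V|$, and an integer capacity
$L_u\ge0$ for each $u\in V$. A \emph{distance-$r$ assignment} to a set $S$ sends
every client in $V$ to a point of $S$ within distance $r$, and sends at most $L_u$
clients to each~$u$. A \emph{distance-$r$ solution} is a set $S$ of at most $k$
centers such that, for each \emph{failure scenario} $F\subseteq S$ with
$|F|\le\alpha$, there is a distance-$r$ assignment $\phi_F$ to $S\setminus F$.
(Extra centers do no harm, so $S$ can be padded to size exactly~$k$.) A
\emph{conservative} solution also specifies $\phi_\emptyset$, and $\phi_F$ must
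agree with $\phi_\emptyset$ outside $\phi_\emptyset^{-1}(F)$. In both variants,
$r$ is to be minimized.

We reprove the four factors of~\cite{FernandesPP18}. The only outside results used
are Hall's theorem in its flow form and, for arbitrary capacities, the
polynomial-time solvability of LPs. There are three simplifications.

First, we use a coarser relaxation. Besides $\alpha$ backups, one more center is
opened in each cluster, and a client is given access to whole clusters instead of
single vertices. A solution of this relaxation is rounded in place, in one pass,
and the factor $10$ follows from a telescoping sum. Second, for capacities in
$\{0,L\}$, every minimal solution of the relaxation is optimal, so no LP is
needed: one discards units of capacity greedily and packs the rest into centers.
Third, in the conservative variant with arbitrary capacities, the idle centers can
be picked in one scan by decreasing capacity. This removes the local search, the
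cut argument, and the assumption that $\alpha$ is fixed.

Several ingredients come from earlier work. Clustering along a tree, and passing
remainders towards its root, are due to Khuller and Sussmann~\cite{KhullerS00}.
Deleting the edges between vertices of capacity zero, and adapting the clustering
accordingly, are ideas of An et~al.~\cite{AnBCGMS15}. The procedures in
Lemmas~\ref{lem:round} and~\ref{lem:pack} rework their two roundings, the former
with pairwise moves as in pipage rounding~\cite{AgeevS04}. From Fernandes
et~al.~\cite{FernandesPP18} we take the choice of backups, the exchange that opens
them, the idea of charging every failure to a backup, and the form of
inequality~\eqref{eq:surplus}. The reduction in Section~\ref{sec:cons0L} is also
theirs; the gain there lies in the subroutine it calls. The uncrossing in
Lemma~\ref{lem:greedy} is a standard argument, familiar from Frank's work on
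connectivity augmentation~\cite{Frank92}.

\subsection{Approximation factors and paper organization}

Section~\ref{sec:prel} sets up the relaxation. Sections~\ref{sec:gen}
and~\ref{sec:0L} treat the non-conservative variant, and are independent of each
other. Their case $\alpha=0$ is the subroutine for the conservative variant, in
Sections~\ref{sec:cons0L} and~\ref{sec:consgen}. Table~\ref{tab:summary} lists the
results. We do not revisit the $k$-supplier extension or the complexity results
of~\cite{FernandesPP18}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{Version} & \textbf{Capacities} & \textbf{Factor} &
\textbf{$\alpha$ in \cite{FernandesPP18}} & \textbf{$\alpha$ here} &
\textbf{Theorem}\\
\hline
non-conservative & arbitrary & $10$        & fixed & fixed & \ref{thm:gen}\\
non-conservative & $\{0,L\}$ & $6$         & input & input & \ref{thm:0L}\\
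conservative     & $\{0,L\}$ & $7$         & input & input & \ref{thm:cons0L}\\
conservative     & arbitrary & $9+6\alpha$ & fixed & input & \ref{thm:consgen}\\
\hline
\end{tabular}
\caption{\label{tab:summary}The four approximations proved in this paper.}
\end{table}

\section{Preliminaries}\label{sec:prel}

In a graph $G=(V,E)$, we write $d$ for the shortest-path distance and $N^\ell(U)$
for the set of vertices within distance $\ell$ of $U$, with $N=N^1$. A \emph{site}
is a vertex of positive capacity. The set of sites is $V^+$, and
$Z(v)=N(v)\cap V^+$. For a vector $x$, let $x(X)=\sum_{u\in X}x_u$. Capacities
above $|V|$ may be lowered to $|V|$, so we assume there are none.

We use Hall's theorem in the following form~\cite{Gale57,Hall35}. Suppose that
each client $c$ may only use the vertices of a set $A(c)$, and that each vertex $u$
may receive at most $x_u\ge0$ clients. Then the clients can be assigned
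fractionally if and only if $x(\bigcup_{c\in U}A(c))\ge|U|$ for every set $U$ of
clients. A maximum flow computation decides this and finds the assignment, which
can be taken integral if $x$ is.

\subsection{Reduction to unweighted graphs}

An \emph{$r$-procedure} is a polynomial-time algorithm that receives an instance
whose distances are those of an unweighted graph $G$, and returns a distance-$r$
solution or \failure. It may return \failure\ only if there is no distance-$1$
solution. The bottleneck method~\cite{HochbaumS86} turns an $r$-procedure into an
$r$-approximation: for each distance $\tau$ of the metric, in increasing order,
run it on the graph joining the pairs at distance at most $\tau$. It succeeds at
the latest when $\tau$ is the optimum, and its solution has radius at
most~$r\tau$. So it is enough to design $r$-procedures.

By Hall's theorem, a set $S$ of at most $k$ vertices is a distance-$r$ solution if
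\begin{equation}\label{eq:hall}
L\bigl((S\setminus F)\cap N^r(U)\bigr)\ge|U|
\qquad\text{for all $U\subseteq V$ and all $F\subseteq S$ with $|F|\le\alpha$,}
\end{equation}
and then each $\phi_F$ can be computed in polynomial time. Note also that a
distance-$1$ solution has at least $\alpha+1$ centers in every $Z(v)$, since
otherwise all of them could fail.

\subsection{Preprocessing and reduction to connected graphs}

The rest of this section concerns the non-conservative variant. If
$|Z(v)|\le\alpha$ for some $v$, return \failure. Next, delete all edges between
two non-sites. No distance-$1$ assignment uses them, and no distance decreases.
Finally, run the procedure on each component with every budget from $1$ to $k$, and
keep the smallest solution found. Return the union of these solutions if they all
exist and their total size is at most $k$, and \failure\ otherwise. This is
correct because a distance-$1$ solution restricts to one in each component.

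Hence, through Section~\ref{sec:0L}, we assume that $G$ is connected, that every
edge has a site as an end, and that $|Z(v)|>\alpha$ for every $v$.

\subsection{Clusters and safe vectors}

\begin{lemma}\label{lem:cluster}
One can find in polynomial time a rooted tree on a set $\Gamma\subseteq V$ of
\emph{midpoints}, and a partition of $V^+$ into \emph{clusters}
$\{C_v\}_{v\in\Gamma}$, such that
\begin{enumerate}[(a)]
\item $N^2(\Gamma)=V$, and $Z(v)\subseteq C_v\subseteq N^2(v)$ for each
  $v\in\Gamma$; and
\item each child $w$ of a midpoint $v$ has a \emph{gate} $g_w\in Z(v)$ with
  $d(w,g_w)=2$. In particular, $d(v,w)\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any vertex as the root, and let $Z$ denote the union of the sets $Z(v)$
over the current midpoints. While some vertex $w$ is at distance exactly $2$ from
$Z$, choose a nearest $g_w\in Z$, say $g_w\in Z(v)$, and make $w$ a child of $v$.
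The new set $Z(w)$ is nonempty and disjoint from the earlier ones. As $G$ is
connected, we end with $N(Z)=V$. Put $Z(v)$ in $C_v$, and put each remaining site
in the cluster of one of its neighbors in~$Z$.
\end{proof}

For each $v\in\Gamma$, let $B_v$ consist of $\alpha$ sites of largest capacity in
$C_v$, the \emph{backups}. Let the \emph{anchor} $a_v$ be a site of largest
capacity in $Z(v)\setminus B_v$. Put $P_v=B_v\cup\{a_v\}$, $B=\bigcup_vB_v$ and
$P=\bigcup_vP_v$. Thus the sites in $P_v$ have capacity at least $L_{a_v}$, and
those in $Z(v)\setminus P_v$ have capacity at most $L_{a_v}$.

A client \emph{admits} the sites in $C_v\setminus\{a_v\}$ if it is within distance
$3$ of $v$, and it admits $a_v$ if it is within distance $2$ of $v$. In
particular, every client $c$ admits all of $Z(c)$. Let $A(U)$ be the set of sites
admitted by at least one client in~$U$.

\begin{definition}
A vector $x$ indexed by the sites is \emph{safe} if $0\le x_u\le L_u$ for all $u$,
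$x_u=L_u$ for $u\in P$, and
\begin{equation}\label{eq:safe}
x(A(U)\setminus F)\ge|U|
\qquad\text{for all $U\subseteq V$ and all $F\subseteq B$ with $|F|\le\alpha$.}
\end{equation}
Its \emph{cost} is $\cost(x)=\sum_{u\in V^+}x_u/L_u$.
\end{definition}

\begin{lemma}\label{lem:relax}
If there is a distance-$1$ solution, then there is a safe vector of cost at
most~$k$.
\end{lemma}

\begin{proof}
Let $S^*$ be such a solution, with its non-sites discarded. For each $v\in\Gamma$
we have $|S^*\cap Z(v)|\ge\alpha+1=|P_v|$. So each site of $P_v\setminus S^*$ can
replace a different center of $(S^*\cap Z(v))\setminus P_v$. The new center has at
least the capacity of the old one. Moreover, any client within distance $1$ of the
old center is within distance $2$ of $v$, and so admits the new one. Let each new
center take over the role of the old one in all scenarios and assignments. We get
a set $S'\supseteq P$ of at most $k$ sites such that, after any $\alpha$ or fewer
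failures, all clients can be assigned to surviving centers that they admit. Take
$x_u=L_u$ on $S'$ and $x_u=0$ elsewhere.
\end{proof}

\section{Capacitated fault-tolerant $k$-center}\label{sec:gen}

\subsection{LP formulation}

By Hall's theorem, \eqref{eq:safe} says that, for each $F$, the clients can be
assigned fractionally to admitted sites outside $F$, with load at most $x_u$ on
each site $u$. Introduce assignment variables for every $F$. Minimizing $\cost(x)$
over safe vectors is then an explicit LP of size $|V|^{\alpha+O(1)}$, which is
solved in polynomial time for fixed~$\alpha$.

\subsection{Rounding}

In the next lemma, $\Delta_v$ may be read as the capacity that cluster $C_v$ lends
to its parent, or borrows from it if $\Delta_v<0$. The point is that no loan
exceeds the capacity of the anchor.

\begin{lemma}\label{lem:round}
Given a safe vector $x$, one can find in polynomial time a set $S\supseteq B$ of
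$\lceil\cost(x)\rceil$ sites and numbers $\Delta_v$, nonnegative at the root, such
that, for every $v\in\Gamma$,
\begin{gather}
-L_{a_v}\le\Delta_v\le L(S\cap\{a_v\}),\label{eq:loan}\\
L(S\cap C_v)\ge x(C_v)+\Delta_v-\sum_{w\text{ child of }v}\Delta_w.
\label{eq:balance}
\end{gather}
\end{lemma}

\begin{proof}
Start with $y_u=x_u/L_u$. A site is \emph{fractional} if $0<y_u<1$, and the
\emph{weight} of a set of sites is the sum of $L_uy_u$ over it. Let $T_v$ be the
union of the clusters of $v$ and of its descendants. Visit the midpoints, children
before parents, and do the following at $v$.
\begin{enumerate}[Step 1.]
\item While $T_v$ has two fractional sites $u,u'$, say with $L_u\ge L_{u'}$,
  raise $y_u$ and lower $y_{u'}$ at the same rate until one of them is integral.
\item If a fractional site $t$ remains in $T_v$, and $L_t>L_{a_v}$, exchange the
  values $y_t$ and $y_{a_v}$.
\end{enumerate}
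After visiting the root, raise the last fractional value, if any, to $1$, and let
$S=\{u:y_u=1\}$.

The visit to $v$ alters only $a_v$ and fractional sites of $T_v$. Hence
$B\subseteq S$, and $y_{a_v}=1$ until Step~2 is executed at $v$. Both steps
therefore preserve $\sum_uy_u$ and do not decrease the weight of $T_v$. In
particular, $|S|=\lceil\cost(x)\rceil$.

Let $\Delta_v$ be the final weight of $T_v$ minus its weight at the end of the
visit to $v$. This is nonnegative at the root. When the visit ends, $T_v$ has at
most one fractional site $t$, and no other site of $T_v$ is altered again. If there
is no such $t$, then $\Delta_v=0$. Otherwise $|\Delta_v|\le L_t\le L_{a_v}$ by
Step~2, and if $a_v\notin S$, then $t=a_v$ and $\Delta_v<0$. This
proves~\eqref{eq:loan}.

The weight of $T_v$ is $x(C_v)+\sum_w(L(S\cap T_w)-\Delta_w)$ just before the
visit to $v$, where $w$ ranges over the children of $v$. Just after the visit it is
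$L(S\cap T_v)-\Delta_v$. Since it did not decrease, \eqref{eq:balance} follows.
\end{proof}

\begin{theorem}\label{thm:gen}
For fixed $\alpha$, the capacitated $\alpha$-fault-tolerant $k$-center has a
$10$-procedure, and hence a $10$-approximation. For $\alpha=0$, it has a
$9$-procedure.
\end{theorem}

\begin{proof}
Solve the LP. If no safe vector has cost at most $k$, return \failure, as
Lemma~\ref{lem:relax} allows. Otherwise apply Lemma~\ref{lem:round} to such a
vector $x$, and return $S$. Then $|S|\le k$. We check~\eqref{eq:hall} for given $U$
and $F$.

Form $F'\subseteq B$ by taking, in each cluster $C_v$, the $|F\cap C_v|$ backups
of largest capacity. Then $|F'|\le\alpha$ and $L(F\cap C_v)\le x(F'\cap C_v)$. For
every midpoint $v$,
\begin{align}
L((S\setminus F)\cap C_v)&\ge x(C_v\setminus F')+\Delta_v
   -\sum_{w\text{ child of }v}\Delta_w,\label{eq:inner}\\
L((S\setminus F)\cap P_v)&\ge\Delta_v.\label{eq:outer}
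\end{align}
Here \eqref{eq:inner} follows from~\eqref{eq:balance}. As for~\eqref{eq:outer}, if
$\Delta_v>0$, then $a_v\in S$ by~\eqref{eq:loan}. So all $\alpha+1$ sites of $P_v$
are in $S$, and one of them survives, with capacity at least
$L_{a_v}\ge\Delta_v$.

Let $Q=\Gamma\cap N^5(U)$. Let $Q^\downarrow$ consist of the midpoints outside $Q$
with a parent in $Q$, and $Q^\uparrow$ of the midpoints in $Q$ without a parent in
$Q$. The clusters of $Q$ lie in $N^7(U)$. Each $v\in Q^\downarrow$ lies in
$N^8(U)$, so $P_v\subseteq N^{10}(U)$. Adding \eqref{eq:inner} over $Q$ and
\eqref{eq:outer} over $Q^\downarrow$, the loans telescope, and we get
\begin{equation}\label{eq:sum}
L\bigl((S\setminus F)\cap N^{10}(U)\bigr)
\ge\sum_{v\in Q}x(C_v\setminus F')+\sum_{v\in Q^\uparrow}\Delta_v.
\end{equation}
Consider $v\in Q^\uparrow$. If $v$ is the root, then $\Delta_v\ge0$. Otherwise its
parent is at distance at least $6$ from $U$, so $d(v,U)\ge3$ and $a_v\notin A(U)$.
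In this case the term $x_{a_v}=L_{a_v}$ of the first sum pays for $\Delta_v$,
by~\eqref{eq:loan}. As the clusters of $Q$ cover $A(U)$, the right side
of~\eqref{eq:sum} is at least $x(A(U)\setminus F')$, which is at least $|U|$
by~\eqref{eq:safe}.

If $\alpha=0$, then $P_v=\{a_v\}\subseteq N^9(U)$ for $v\in Q^\downarrow$, so
\eqref{eq:sum} holds with $9$ in place of $10$.
\end{proof}

\section{$\{0,L\}$-Capacitated fault-tolerant $k$-center}\label{sec:0L}

Now all sites have the same capacity $L$, and $\alpha$ is part of the input. Any
site of $Z(v)$ may serve as the anchor $a_v$, with any $\alpha$ other sites of
$C_v$ as backups. For a midpoint $w$ other than the root, the first edge of a
shortest path from $w$ to $g_w$ has a site as an end. We take this site as $a_w$,
so that $d(a_w,g_w)\le2$.

\subsection{A greedy algorithm in place of the LP}

If $A(U)$ meets a cluster $C_v$, then it contains $B_v$. If $U$ is nonempty, then
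$A(U)$ does meet a cluster, because $N^2(\Gamma)=V$. So the scenarios $F=B_v$
in~\eqref{eq:safe} already give
\begin{equation}\label{eq:surplus}
x(A(U))\ge|U|+\alpha L\qquad\text{for all nonempty $U\subseteq V$,}
\end{equation}
which in turn implies all of~\eqref{eq:safe}. Thus safety can be tested with
$|\Gamma|$ maximum flow computations.

\begin{lemma}\label{lem:greedy}
Let $x$ be an integral safe vector in which no entry can be lowered by $1$ without
losing safety. Then $x$ has minimum cost among safe vectors.
\end{lemma}

\begin{proof}
Call a nonempty set $U$ \emph{tight} if it satisfies \eqref{eq:surplus} with
equality. By hypothesis, each site $u\notin P$ with $x_u>0$ lies in $A(U)$ for
some tight $U$.

Suppose that $U$ and $U'$ are tight, and that $I=A(U)\cap A(U')$ is nonempty. Then
$x(I)\ge|U\cap U'|+\alpha L$. Indeed, if $U\cap U'\ne\emptyset$, this follows
from~\eqref{eq:surplus}, and otherwise it holds because $I$ contains some $B_v$.
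Hence
\[
x(A(U\cup U'))=x(A(U))+x(A(U'))-x(I)\le|U\cup U'|+\alpha L,
\]
and $U\cup U'$ is tight. So the sets $A(U)$, for maximal tight $U$, are pairwise
disjoint. Any safe vector $x'$ has $x'(A(U))\ge x(A(U))$ on each of them. Outside
them, $x'_u\ge x_u$, since there $u\in P$ or $x_u=0$.
\end{proof}

\subsection{Rounding}

\begin{lemma}\label{lem:pack}
Given an integral safe vector $x$, one can find in polynomial time a set $S$ of
$\lceil\cost(x)\rceil$ sites such that $L\,|S\cap N^6(U)|\ge x(A(U))$ for every
$U\subseteq V$.
\end{lemma}

\begin{proof}
Give $x_u$ tokens to each site $u$. We rearrange the tokens into piles on distinct
sites, all of size $L$ except possibly one smaller pile, so that
\begin{center}
the tokens of $C_v\setminus\{a_v\}$ end in $N^3(v)$, and the tokens of $a_v$ end
in $N^4(v)$.
\end{center}
Each token of a site in $A(U)$ then ends within distance $3+3$ or $2+4$ of $U$. So
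the sites that hold piles form the required set $S$.

Visit the midpoints, children before parents. The visit to $v$ leaves over a set
$R_v$ of tokens of $a_v$, and places piles only on
\[
K_v=(C_v\setminus\{a_v\})\cup\{a_w: w\text{ is a child of }v\}.
\]
These sets are pairwise disjoint, and $K_v\subseteq N^3(v)$ because
$d(a_w,g_w)\le2$.

At $v$, form a line of tokens. It starts with the sets $R_w$ of the children of
$v$, one after another. Sets with the same gate are consecutive, and those with
gate $a_v$, if any, come last. Next come the tokens of $C_v\setminus\{a_v\}$. So
far the line has at most $L|K_v|$ tokens. Append as few of the $L$ tokens of $a_v$
as will make its length a multiple of $L$, and let $R_v$ be the others. Cut the
line into piles of $L$ consecutive tokens. There are at most $|K_v|$ piles, and we
place them as follows.
\begin{enumerate}[(i)]
\item A pile that begins in $R_w$, and meets a set $R_{w'}$ with
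  $g_{w'}\ne g_w$, goes to $g_w$. This gate is not the last one in the line, so
  $g_w\ne a_v$ and $g_w\in K_v$.
\item Any other pile that begins in $R_w$ goes to $a_w$.
\item The remaining piles, which hold only tokens of $C_v$, go to distinct unused
  sites of $K_v$.
\end{enumerate}
No site gets two piles: only one pile can cross the end of the stretch belonging
to a given gate, and only one pile can begin in a given $R_w$, as $|R_w|\le L$.
The tokens of $C_v$ in the line end in $K_v\subseteq N^3(v)$. A token of $R_{w'}$
ends in $Z(v)$ in case~(i), within distance $3+1$ of $w'$. In case~(ii) it ends on
an anchor $a_w$ with $g_w=g_{w'}$, within distance $2+2$ of $w'$.

Finally, the tokens left over at the root stay on its anchor, which belongs to no
$K_v$, and form the last pile.
\end{proof}

\begin{algorithm}[H]
\caption{$\{0,L\}$-capacitated $\alpha$-fault-tolerant $k$-center.}\label{alg:0L}
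\SetAlgoNoLine
\DontPrintSemicolon
$x_u\gets L$ for every site $u$\;
\While{some entry of $x$ can be lowered by $1$ leaving a safe vector}{
  lower that entry by $1$\;
}
\If{$x$ is not safe or $\cost(x)>k$}{\Return \failure\;}
\Return the set $S$ given by Lemma~\ref{lem:pack}\;
\end{algorithm}

\begin{theorem}\label{thm:0L}
Algorithm~\ref{alg:0L} is a $6$-procedure. Hence the $\{0,L\}$-capacitated
$\alpha$-fault-tolerant $k$-center has a $6$-approximation, with $\alpha$ part of
the input.
\end{theorem}

\begin{proof}
As $L\le|V|$, the loop has at most $|V|^2$ iterations, each taking polynomial
time. Suppose that there is a distance-$1$ solution. By Lemma~\ref{lem:relax}, some
safe vector has cost at most $k$. The initial vector dominates it and is thus safe,
and by Lemma~\ref{lem:greedy} the algorithm does not fail. Any returned set $S$ has
at most $k$ sites. For nonempty $U$ and $|F|\le\alpha$, Lemma~\ref{lem:pack}
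and~\eqref{eq:surplus} give
$L\,|(S\setminus F)\cap N^6(U)|\ge x(A(U))-\alpha L\ge|U|$, which
is~\eqref{eq:hall}.
\end{proof}

\section{$\{0,L\}$-Capacitated conservative fault-tolerant $k$-center}
\label{sec:cons0L}

From here on, $G$ is again an arbitrary graph. Following~\cite{FernandesPP18}, we
keep some centers idle until a failure occurs, and choose the others as if nothing
could fail. The next lemma merges Lemmas 1--3 of that paper. Both it and
Algorithm~\ref{alg:cons} apply to arbitrary capacities.

\begin{definition}
A \emph{reserve} is a set $D=D_1\cup\dots\cup D_t$ such that $|D_i|\le\alpha$ and
$D_i\subseteq N(Y_i)$, for some nonempty vertex sets $Y_1,\dots,Y_t$ at pairwise
distance at least $7$.
\end{definition}

\begin{lemma}\label{lem:reserve}
If $D$ is a reserve and there is a conservative distance-$1$ solution, then there
is a distance-$1$ assignment to a set of at most $k-|D|$ vertices outside $D$.
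\end{lemma}

\begin{proof}
Let $(S^*,\phi_\emptyset)$ be the solution. Since $|S^*\cap N(Y_i)|>\alpha$, we can
choose $W_i$ of size $|D_i|$ with
$S^*\cap D_i\subseteq W_i\subseteq S^*\cap N(Y_i)$. When $W_i$ fails, only its own
clients move, and they move to centers in $N^3(Y_i)\setminus W_i$. The sets
$N^3(Y_i)$ are pairwise disjoint, so these moves can be made for all $i$ at once.
The result is a distance-$1$ assignment to $S^*\setminus\bigcup_iW_i$, a set that
avoids $D$ and has at most $k-|D|$ elements.
\end{proof}

\begin{algorithm}[H]
\caption{conservative $\alpha$-fault-tolerant $k$-center, given a reserve $D$.}
\label{alg:cons}
\SetAlgoNoLine
\DontPrintSemicolon
run a $\beta$-procedure with no failures, budget $k-|D|$, and the capacities in
$D$ set to zero\;
\If{it fails}{\Return \failure\;}
let $S$ be its solution, and $\phi_\emptyset$ a corresponding distance-$\beta$
assignment\;
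\Return $(S\cup D,\phi_\emptyset)$\;
\end{algorithm}

By Lemma~\ref{lem:reserve}, Algorithm~\ref{alg:cons} fails only when it is allowed
to. Its assignment $\phi_\emptyset$ sends no client to $D$. It remains to choose
$D$ so that it can absorb any failure.

\begin{theorem}\label{thm:cons0L}
The $\{0,L\}$-capacitated conservative $\alpha$-fault-tolerant $k$-center has a
$7$-approximation, with $\alpha$ part of the input.
\end{theorem}

\begin{proof}
Take a maximal set $\{v_1,\dots,v_t\}$ of vertices at pairwise distance at least
$7$. Let $Y_i=\{v_i\}$, and let $D_i$ consist of $\alpha$ sites of $Z(v_i)$; if
there are too few, return \failure. Run Algorithm~\ref{alg:cons} with the
$6$-procedure of Theorem~\ref{thm:0L}.

Consider a scenario $F$, and let $j=|F\setminus D|$. At most $jL$ clients lose
their center. By maximality, each of them has $\alpha$ sites of $D$ within distance
$7$, of which at least $\alpha-|F\cap D|\ge j$ survive. These survivors have total
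capacity at least $jL$. So the displaced clients can be placed one at a time, each
on a surviving site of $D$ within distance $7$ that still has room.
\end{proof}

\section{Capacitated conservative fault-tolerant $k$-center}\label{sec:consgen}

With arbitrary capacities, we hand all the clients of a failed center to a single
idle center that is at least as large. Let $G^6$ be the graph on $V$ that joins
the pairs at distance at most $6$ in $G$.

\begin{algorithm}[H]
\caption{choice of the reserve for arbitrary capacities.}\label{alg:reserve}
\SetAlgoNoLine
\DontPrintSemicolon
$D\gets\emptyset$\;
\ForEach{site $u$, in non-increasing order of capacity}{
  \If{the component of $u$ in $G^6[D\cup\{u\}]$ has at most $\alpha$ vertices}{
    $D\gets D\cup\{u\}$\;
  }
}
\Return $D$\;
\end{algorithm}

\begin{theorem}\label{thm:consgen}
The capacitated conservative $\alpha$-fault-tolerant $k$-center has a
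$(9+6\alpha)$-approximation, with $\alpha$ part of the input.
\end{theorem}

\begin{proof}
Let $D$ be given by Algorithm~\ref{alg:reserve}. The components $D_i$ of $G^6[D]$
have at most $\alpha$ vertices each, and are at pairwise distance at least $7$ in
$G$. So $D$ is a reserve, with $Y_i=D_i$. Run Algorithm~\ref{alg:cons} with the
$9$-procedure of Theorem~\ref{thm:gen}. That procedure is used without failures,
so its running time does not depend on $\alpha$.

When a site $u\notin D$ was rejected, its component had at least $\alpha$ other
vertices, all scanned before $u$. The first $\alpha$ of them reached by a
breadth-first search of the component from $u$ are within distance $6\alpha$ of
$u$ in $G$. Thus $D\cap N^{6\alpha}(u)$ contains $\alpha$ sites of capacity at
least $L_u$.

In a scenario $F$, at least $\alpha-|F\cap D|\ge|F\setminus D|$ of these sites
survive. So the failed sites outside $D$ can choose distinct surviving
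substitutes, one after another. Move the clients of each such site to its
substitute. This respects the capacities, and leaves every client within distance
$9+6\alpha$ of its center.
\end{proof}

\end{document}
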